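# A short proof of the minimax rate for spectral thresholding of Markov transition densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Löffler and Picard proved that a hard-thresholded Galerkin estimator attains the minimax rate $(n^{-1}\log^{d/2}n)^{s/(2s+d)}$ for smooth transition densities with exponentially decaying singular values. We give a short proof of their theorem, with the same estimator, tuning, smoothness range and exponential confidence. It uses elementary probability, linear algebra and three textbook facts about wavelets and Sobolev spaces. It also shows that the probability in the lower bound tends to one.

## 1. The theorem

### Model

We observe $X_0,\dots,X_n$ from a Markov chain on the torus $\mathbb T^d$ with transition density $p$ and transition operator $Ph(x)=\int p(x,y)h(y)\,dy$. We write $\|\cdot\|$ for the Lebesgue $L^2$ norm on $\mathbb T^d$ or $\mathbb T^d\times\mathbb T^d$, and $\|\cdot\|_\mu$ for the norm of $L^2(\mu)$. The Sobolev space $H^s$ carries any of its usual translation-invariant norms.

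Fix positive constants $c_\mu,C_\mu,C_1,\dots,C_6$ with $C_2>1$. The class $\mathcal M(s)$ of [LP] is defined by seven conditions.

- **(A1)** The chain is irreducible, aperiodic and stationary, with invariant density $\mu$.
- **(A2)** $c_\mu\le\mu\le C_\mu$.
- **(A3)** $\|\mu\|_{H^s}\le C_1$.
- **(A4)** $0<p<C_2$.

The singular value decomposition of $P$ on $L^2(\mu)$ then gives
$$p(x,y)=\sum_{k\ge0}\lambda_k\,v_k(x)\,u_k(y)\mu(y),$$
where $(u_k)$ and $(v_k)$ are orthonormal in $L^2(\mu)$, $1=\lambda_0\ge\lambda_1\ge\cdots\ge 0$, and $u_0=v_0=1$.

- **(A5)** $\lambda_k\le C_3\exp(-C_4k^{2/d})$.
- **(A6)** $\|Ph\|_\mu\le(1-C_5)\|h\|_\mu$ whenever $\int h\mu=0$; that is, $\lambda_1\le1-C_5$.
- **(A7)** $\sum_k\lambda_k^2\big(\|u_k\|_{H^s}^2+\|v_k\|_{H^s}^2\big)\le C_6$.

### Estimator

Put
$$L=(\log n)^{d/2},\qquad \varepsilon_n=(L/n)^{\frac s{2s+d}},\qquad m_n=(n/L)^{\frac d{2s+d}}=n^{\frac d{2s+d}}(\log n)^{-\frac{d^2}{4s+2d}}.$$
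Let $\psi_1=1,\psi_2,\dots$ be a periodised tensor Daubechies basis of regularity greater than $s$, listed by increasing level. Let $V=\operatorname{span}(\psi_1,\dots,\psi_m)$ be the span of the levels up to $J=\lceil\log_2m_n^{1/d}\rceil$, and write $\Psi=(\psi_1,\dots,\psi_m)^\top$. Define
$$\hat R=\frac1n\sum_{i=0}^{n-1}\Psi(X_i)\Psi(X_{i+1})^\top,\qquad \hat G=\frac1{n+1}\sum_{i=0}^{n}\Psi(X_i)\Psi(X_i)^\top .$$
Obtain $\tilde R$ from $\hat R$ by setting to zero all singular values that are at most $\alpha=C_\alpha\sqrt{2^{Jd}/n}$. The estimator of [LP] is
$$\tilde p(x,y)=\Psi(x)^\top\hat G^{-1}\tilde R\,\Psi(y),$$
defined arbitrarily if $\hat G$ is singular.

**Theorem.**

**(a)** *Let $s\ge d$ and let $C_\alpha$ be a sufficiently large constant. There are $C$ and $n_0$ such that, for all $n\ge n_0$ and $p\in\mathcal M(s)$, with probability at least $1-2e^{-m_n}$,*
$$\|\tilde p-p\|\le C\varepsilon_n\qquad\text{and}\qquad\operatorname{rank}(\hat G^{-1}\tilde R)\le r:=\big\lceil(C_4^{-1}\log n)^{d/2}\big\rceil .$$

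**(b)** *Let $s>0$ and suppose that $\mathcal M(s)$ contains a chain that is not i.i.d. There is $c>0$ such that, for all $n\ge2$,*
$$\inf_{\hat p}\ \sup_{p\in\mathcal M(s)}\mathbb P_p\big(\|\hat p-p\|\ge c\,\varepsilon_n\big)\ge1-\exp(-c\,n\varepsilon_n^2).$$

Löffler and Picard work under the proviso that the class has non-empty interior. The hypothesis in (b) is the weakest possible form of that proviso: without it the lower bound is false (Remark 1).

## 2. Previous work and what is new

The result is due to Löffler and Picard [LP, Theorem 2.2 and Lemma 2.3], whose estimator builds on Gobet, Hoffmann and Reiß [GHR]. They state (a) with probability $1-6e^{-m_n}$, and (b) for $s\ge d$ with a constant $p_0>0$ on the right. I know of no other proof.

Related results do not imply the theorem. Zhang and Wang [ZW] treat finite-state chains, and Chhor, Klopp and Tsybakov [CKT] treat i.i.d. samples from low-rank densities. In both papers the rates match only up to logarithms. The elementary Bernstein inequality of Huang and Li [HL] has variance proxy of order $\|f\|_\infty\|f\|$, which is too large here by a factor $m$.

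The contribution of this note is the proof. It makes three simplifications.

1. **One comparison matrix.** In [LP], $\hat R$ is compared with its mean. This leads to three operator-norm deviation bounds, the oracle inequality of Klopp [K], a perturbation analysis of $\hat G^{-1}$ and a four-term error decomposition. We compare $\hat R$ with the *random* matrix $\hat GB$, where $B$ is a deterministic matrix of rank at most $r$. Thresholding is then handled by counting dimensions. The identity $\hat G^{-1}\tilde R-B=\hat G^{-1}(\tilde R-\hat GB)$ removes the perturbation analysis.

2. **Direct concentration.** In [LP], the sample is split into even and odd pairs, and a spectral gap for the chain of pairs is taken from [NS]. The Bernstein inequality of [JSF], which rests on Kato's perturbation theory, is then applied. We tilt the transition kernel itself and prove the required bound in a few lines.

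3. **One pointwise estimate for the lower bound.** In [LP], the lower bound uses Pajor's entropy estimate for Grassmannians [P] and a Fano-type theorem [T, Theorem 2.5]. We use an explicit rectangle of signs. A single pointwise estimate controls both membership in $\mathcal M(s)$ and the likelihood, and Cauchy–Schwarz finishes the proof.

Several of the underlying devices are known.

- Centring at $\hat GB$ is the usual normal-equation device of least squares.
- The rank argument for thresholding is standard; compare [RH].
- Splitting off the constants in Lemma 1 follows proofs of the expander Chernoff bound [H, CLLM].
- The net argument (see [CP]) and the bias computation are essentially those of [LP].
- Rectangles of signs are standard in low-rank lower bounds; see [CKT].
- The final Cauchy–Schwarz step is a simple case of the $\chi^2$ method; see [CGZ, VJ].

## 3. Standard facts

Constants in $\lesssim$ and $\asymp$ depend only on $d$, $s$, the basis and the constants of the class. Unless stated otherwise, $n$ is sufficiently large in terms of these. For matrices, $\|\cdot\|_{\rm op}$ and $\|\cdot\|_{\rm F}$ are the operator and Frobenius norms. We write $|\cdot|$ for the Euclidean norm and $(g\otimes h)(x,y)=g(x)h(y)$.

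We use three textbook facts. See [GN, §4.3] for the wavelet theory.

- **(F1)** There is $K$ with $\sum_{j\le k}|\psi_j(x)|\le K\sqrt k$ for all $k$ and $x$. Indeed, the wavelets of level $l$ have indices $j\asymp2^{ld}$ and size $O(2^{ld/2})$, and boundedly many of them are nonzero at any point.
- **(F2)** $\|f\|_{H^s}^2\asymp\sum_jj^{2s/d}\langle f,\psi_j\rangle^2$.
- **(F3)** If $s>d/2$, then $\|fg\|_{H^s}\lesssim\|f\|_{H^s}\|g\|_{H^s}$.

By (F1), $|\Psi(x)|\le K\sqrt m$. With (F2), this gives, for $g\in V$ and $f\in H^s$,
$$\|g\|_\infty\le K\sqrt m\,\|g\|,\qquad\|g\|_{H^s}\lesssim m^{s/d}\|g\|,\qquad\operatorname{dist}_{L^2}(f,V)\lesssim m^{-s/d}\|f\|_{H^s}.\tag{1}$$
The choice of $J$ gives
$$m_n\le2^{Jd}\le m\lesssim m_n,\qquad m^{-s/d}\asymp\sqrt{Lm/n}\asymp\varepsilon_n,\qquad m^3\lesssim n\ \text{ if }s\ge d.\tag{2}$$

## 4. Concentration

Throughout this section $p\in\mathcal M(s)$.

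**Lemma 1.** *There is a constant $A$ such that, for every measurable $f:\mathbb T^d\times\mathbb T^d\to[-\frac12,\frac12]$ with mean $\bar f=\mathbb Ef(X_0,X_1)$,*
$$\mathbb E\exp\sum_{i=0}^{n-1}\big(f(X_i,X_{i+1})-\bar f\,\big)\le\exp\big(An\|f\|^2\big).$$

*Proof.* The pair $(X_0,X_1)$ has a bounded density, so $|\bar f|\lesssim\|f\|$. It therefore suffices to treat the case $\bar f=0$, $|f|\le1$.

Define $Dh(x)=\int p(x,y)(e^{f(x,y)}-1)h(y)\,dy$, and let $\eta$ be the norm of $D$ on $L^2(\mu)$. The operator $P+D$ has kernel $pe^f$, so the expectation to be bounded equals $\langle1,(P+D)^n1\rangle_\mu$.

For $|z|\le1$ we have $|e^z-1|\le2|z|$ and $0\le e^z-1-z\le z^2$. By (A2), (A4) and Cauchy–Schwarz,
$$\eta\lesssim\|f\|,\qquad 0\le\langle1,D1\rangle_\mu=\mathbb E\big[(e^f-1-f)(X_0,X_1)\big]\lesssim\|f\|^2 .$$

Take unit vectors $g=\bar g+g_0$ and $h=\bar h+h_0$ in $L^2(\mu)$, where $\bar g,\bar h$ are their $\mu$-means. Put $\xi=\|g_0\|_\mu$ and $\zeta=\|h_0\|_\mu$, so that $\bar g^2+\xi^2=\bar h^2+\zeta^2=1$. Since $P$ fixes constants and preserves $\mu$-means, (A6) gives
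$$\langle g,Ph\rangle_\mu\le\bar g\bar h+(1-C_5)\xi\zeta\le1-\tfrac12C_5(\xi^2+\zeta^2).$$
Also
$$\langle g,Dh\rangle_\mu=\bar g\bar h\langle1,D1\rangle_\mu+\langle g_0,Dh\rangle_\mu+\bar g\langle1,Dh_0\rangle_\mu\le\langle1,D1\rangle_\mu+\eta(\xi+\zeta).$$
Add the two bounds and use $\eta t-\frac12C_5t^2\le\eta^2/(2C_5)$. The norm of $P+D$ on $L^2(\mu)$ is at most
$$1+\langle1,D1\rangle_\mu+\eta^2/C_5\le1+A\|f\|^2 .$$
Raising this to the power $n$ proves the lemma. ∎

**Lemma 2.** *Let $\sigma>0$, and let $\Phi(x,y)$ be a measurable function with values in the $m\times m$ matrices. Suppose that, for all unit vectors $a,b$, the function $f=a^\top\Phi b$ satisfies $\|f\|\le\sigma$ and $\sup|f|\le\frac12\sigma\sqrt{n/m}$. Then, with probability at least $1-e^{-m}$,*
$$\Big\|\frac1n\sum_{i=0}^{n-1}\Phi(X_i,X_{i+1})-\mathbb E\,\Phi(X_0,X_1)\Big\|_{\rm op}\le2(A+6)\,\sigma\sqrt{m/n}.$$

*Proof.* Let $Z$ be the matrix inside the norm. Apply Lemma 1 to $\sigma^{-1}\sqrt{m/n}\,f$. By Markov's inequality,
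$$\mathbb P\big(a^\top Zb>(A+6)\sigma\sqrt{m/n}\,\big)\le e^{Am-(A+6)m}=e^{-6m}.$$
A maximal $\frac14$-separated subset $\mathcal N$ of the unit sphere has at most $9^m$ points, by comparing volumes. Approximating unit vectors by points of $\mathcal N$ gives
$$\|Z\|_{\rm op}\le\max_{a,b\in\mathcal N}a^\top Zb+\tfrac12\|Z\|_{\rm op}.$$
A union bound finishes the proof, since $81^me^{-6m}\le e^{-m}$. ∎

## 5. Proof of the upper bound

### Step 1. A target of rank at most $r$

Work in $\mathcal H=L^2(\mu(x)\,dx\,dy)$, whose norm is equivalent to $\|\cdot\|$ by (A2). Let $p_r$ be the sum of the terms $k<r$ in the expansion of $p$. By (A5), $\lambda_r\le C_3/n$ and $\sum_k\lambda_k\lesssim1$. Hence
$$\|p-p_r\|_{\mathcal H}^2\lesssim\sum_{k\ge r}\lambda_k^2\le\lambda_r\sum_k\lambda_k\lesssim1/n.\tag{3}$$

Let $\Pi_x$ be the $L^2(\mu)$-orthogonal projection onto $V$, acting in the variable $x$. Let $\Pi_y$ be the Lebesgue-orthogonal projection onto $V$, acting in the variable $y$. Their product is the orthogonal projection of $\mathcal H$ onto $V\otimes V$. Define $q$ and $B$ by
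$$q=\Pi_x\Pi_y\,p_r,\qquad q(x,y)=\Psi(x)^\top B\,\Psi(y).$$
Like $p_r$, the function $q$ is a sum of $r$ products, so $\operatorname{rank}B\le r$.

By (A2) and the orthonormality of $(u_k)$ and of $(v_k)$,
$$\|p-\Pi_xp\|_{\mathcal H}^2+\|p-\Pi_yp\|_{\mathcal H}^2\lesssim\sum_k\lambda_k^2\Big(\operatorname{dist}_{L^2}(v_k,V)^2+\operatorname{dist}_{L^2}(\mu u_k,V)^2\Big)\lesssim m^{-2s/d}.$$
The last step uses (1), (F3), (A3) and (A7). Since
$$p-q=(p-\Pi_xp)+\Pi_x(p-\Pi_yp)+\Pi_x\Pi_y(p-p_r),$$
we obtain
$$\|p-q\|\lesssim m^{-s/d}+n^{-1/2}\lesssim\varepsilon_n,\qquad\text{and so}\qquad\|B\|_{\rm F}=\|q\|\lesssim1.\tag{4}$$

### Step 2. The good event

We show that, with probability at least $1-2e^{-m}$,
$$\|\hat R-\hat GB\|_{\rm op}\le\alpha\qquad\text{and}\qquad\hat G\succeq\tfrac12c_\mu I.\tag{5}$$
Let $\bar G=\frac1n\sum_{i<n}\Psi(X_i)\Psi(X_i)^\top$. Then $\hat G-\bar G=(\Psi(X_n)\Psi(X_n)^\top-\bar G)/(n+1)$ has operator norm $\lesssim m/n$.

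The matrix $\hat R-\bar GB$ is the empirical mean of
$$\Phi(x,y)=\Psi(x)\Psi(y)^\top-\Psi(x)\Psi(x)^\top B.$$
For unit vectors $a,b$, put $g=a^\top\Psi$ and $h=b^\top\Psi$, so that $\|g\|=\|h\|=1$. If $Q$ is the integral operator with kernel $q$, then
$$f(x,y):=a^\top\Phi(x,y)b=g(x)\big(h(y)-Qh(x)\big).$$
We bound the mean, the $L^2$ norm and the supremum of $f$.

- *Mean.* Since $p_r-q$ is orthogonal to $V\otimes V$ in $\mathcal H$, (3) gives
$$\mathbb Ef(X_0,X_1)=\langle p-q,\,g\otimes h\rangle_{\mathcal H}=\langle p-p_r,\,g\otimes h\rangle_{\mathcal H}=O(n^{-1/2}).$$
- *$L^2$ norm.* By (A4), $\|Ph\|_\infty\le C_2$. So (1), (2) and (4) give
$$\|f\|\le1+\|Ph\|_\infty+\|g\|_\infty\|(Q-P)h\|\lesssim1+m^{1/2-s/d}\lesssim1.$$
- *Supremum.* The functions $g,h,Qh$ lie in $V$ and have norms $\lesssim1$. So (1) and (2) give $\sup|f|\lesssim m\lesssim\sqrt{n/m}$.

Thus Lemma 2 applies with a constant $\sigma$. With probability at least $1-e^{-m}$,
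$$\|\hat R-\hat GB\|_{\rm op}\lesssim\sqrt{m/n}+n^{-1/2}+m/n\lesssim\sqrt{2^{Jd}/n}.$$
This gives the first half of (5) when $C_\alpha$ is large enough.

Next apply Lemma 2 to $\Psi(x)\Psi(x)^\top$, whose mean is $\succeq c_\mu I$ by (A2). Now $f=g(x)h(x)$, so $\|f\|\le K\sqrt m$ and $\sup|f|\le K^2m\le\frac12K\sqrt n$. We may therefore take $\sigma=K\sqrt m$. With probability at least $1-e^{-m}$, the matrix $\hat G$ is within $O(m/\sqrt n)=o(1)$ of that mean in operator norm. This gives the second half of (5).

### Step 3. Thresholding

Assume (5). On $\ker B$, which has codimension at most $r$, we have $|\hat Rb|\le\alpha|b|$. So at most $r$ singular values of $\hat R$ exceed $\alpha$, which means that $\operatorname{rank}\tilde R\le r$.

By construction, $\|\tilde R-\hat R\|_{\rm op}\le\alpha$. Hence $\tilde R-\hat GB$ has rank at most $2r$ and operator norm at most $2\alpha$. Therefore
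$$\|\tilde p-q\|=\big\|\hat G^{-1}(\tilde R-\hat GB)\big\|_{\rm F}\le\frac2{c_\mu}\cdot2\alpha\sqrt{2r}\lesssim C_\alpha\sqrt{Lm/n}\lesssim C_\alpha\varepsilon_n .$$
Together with (4) and $m\ge m_n$, this proves (a). ∎

## 6. Proof of the lower bound

By hypothesis, some member of $\mathcal M(s)$ has $\lambda_1>0$. Conditions (A2), (A3) and (A5)–(A7) for that member imply
$$c_\mu\le1\le C_\mu,\qquad\|1\|_{H^s}\le C_1,\qquad C_3\ge1,\qquad C_5<1,\qquad C_6>2\|1\|_{H^s}^2.\tag{6}$$
For the second inequality, note that $1$ is the average of the translates of $\mu$.

### Step 1. The hypotheses

Put
$$\ell=\Big\lfloor\tfrac12\big(C_4^{-1}\log(1/\varepsilon_n)\big)^{d/2}\Big\rfloor,\qquad S=\{(i,j):2\le i\le\ell<j\le m\},\qquad N=|S|.$$
Then $\ell\asymp L$ and $\ell m/2\le N\le\ell m$. By (2), $N\asymp n\varepsilon_n^2$.

Let $\delta=\tau/\sqrt n$, where $\tau>0$ is a small constant. Implicit constants will not depend on $\tau$. For $\theta\in\{-1,1\}^S$ define
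$$p_\theta=1+\delta\sum_{(i,j)\in S}\theta_{ij}\,(\psi_i\otimes\psi_j+\psi_j\otimes\psi_i).$$
By (F1),
$$\sup|p_\theta-1|\le\kappa:=2K^2\delta\sqrt{\ell m}\lesssim\tau\varepsilon_n.\tag{7}$$

We check that $p_\theta\in\mathcal M(s)$. The kernel $p_\theta$ is symmetric, integrates to $1$ in each variable, and tends uniformly to $1$. So it is a positive transition density with invariant density $1$. By (6) and $C_2>1$, the stationary chain satisfies (A1)–(A4).

The operator with kernel $p_\theta-1$ is symmetric, annihilates constants, has range in $V$, and has rank at most $2\ell$. Its singular values are the $\lambda_k$ with $k\ge1$, and $\sum_{k\ge1}\lambda_k^2\le\kappa^2$ by (7). For small $\tau$ and large $n$, the remaining conditions follow from (6).

- **(A5):** For $1\le k\le2\ell$ we have $\lambda_k\le\kappa\le\varepsilon_n\le\exp(-C_4k^{2/d})$. For $k>2\ell$ we have $\lambda_k=0$.
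- **(A6):** $\lambda_1\le\kappa\le1-C_5$.
- **(A7):** By (1) and (2), the terms with $k\ge1$ contribute $\lesssim m^{2s/d}\kappa^2\lesssim\tau^2$. The term $k=0$ equals $2\|1\|_{H^s}^2<C_6$.

### Step 2. The likelihood

Under $p_\theta$, the sample $z=(x_0,\dots,x_n)$ has Lebesgue density $\Lambda_\theta(z)=\prod_{i<n}p_\theta(x_i,x_{i+1})$. For every $x$, (7) gives
$$\int p_\theta(x,y)^2\,dy=1+\int(p_\theta(x,y)-1)^2\,dy\le1+\kappa^2 .$$
Integrate out $x_n,\dots,x_1$ in turn. For small $\tau$,
$$\int\Lambda_\theta^2\,dz\le e^{n\kappa^2}\le e^{8K^4\tau^2N}\le e^{N/16}.\tag{8}$$

### Step 3. Counting

Fix an estimator $\hat p$, and let $E_\theta$ be the set of samples for which $\|\hat p-p_\theta\|<\frac12\delta\sqrt N$. Let $\hat\theta_{ij}$ be the sign of $\langle\hat p,\psi_i\otimes\psi_j\rangle$, with $\operatorname{sign}0=1$.

For $(i,j)\in S$ we have $\langle p_\theta,\psi_i\otimes\psi_j\rangle=\delta\theta_{ij}$. By Bessel's inequality, each wrong sign contributes at least $\delta^2$ to $\|\hat p-p_\theta\|^2$. So on $E_\theta$ fewer than $N/4$ signs are wrong, and $\sum_S\hat\theta_{ij}\theta_{ij}>N/2$.

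Write $\operatorname{Ave}_\theta$ for the average over $\{-1,1\}^S$. For each fixed sample $z$,
$$\operatorname{Ave}_\theta\mathbf 1_{E_\theta}(z)\le e^{-N/4}\operatorname{Ave}_\theta\exp\Big(\tfrac12\sum_S\hat\theta_{ij}\theta_{ij}\Big)=e^{-N/4}\big(\cosh\tfrac12\big)^N\le e^{-N/8}.$$
By Cauchy–Schwarz and (8),
$$\operatorname{Ave}_\theta\mathbb P_{p_\theta}(E_\theta)=\operatorname{Ave}_\theta\int\Lambda_\theta\mathbf 1_{E_\theta}\,dz\le\big(e^{N/16}e^{-N/8}\big)^{1/2}=e^{-N/32}.$$
Hence, for some $\theta$, the error is at least $\frac12\delta\sqrt N\asymp\tau\varepsilon_n$ with probability at least $1-e^{-N/32}$.

Since $N\asymp n\varepsilon_n^2$, this proves (b) for all $n$ at least some $n_1$. An estimator for $n<n_1$ is also an estimator for $n_1$, so decreasing $c$ covers the finitely many remaining $n\ge2$. ∎

## 7. Remarks

**Remark 1 (the hypothesis in (b) is necessary).** Suppose every chain in $\mathcal M(s)$ is i.i.d., so that $p(x,y)=\mu(y)$. Estimate the first $k\asymp n^{d/(2s+d)}$ wavelet coefficients of $\mu$ by their empirical means. By (A2), (A3) and (F2), the mean squared error is $\lesssim k/n+k^{-2s/d}=o(\varepsilon_n^2)$. So no lower bound at rate $\varepsilon_n$ can hold with a fixed positive probability.

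**Remark 2 (other bases).** The proof of (a) uses the basis only through (2) and the first and third inequalities in (1). It therefore applies unchanged to the trigonometric basis. The Hölder versions of (A3) and (A7) imposed for that basis in [LP, Remark 1] are not needed.
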